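\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\limI}{\mathrm{I}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\hp}{\hat{\Pi}_{\ve}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\runs}{\operatorname{runs}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Two spanning trees and the fluctuations\\ of the 4D Anderson Hamiltonian}
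\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gabriel and Rosati on the
Gaussian weak coupling limit of the renormalised expansion of the Anderson model in
dimension four. Once self-energy insertions are absorbed into the propagators, every
Feynman diagram is a union of two forests, and the Cauchy--Schwarz inequality bounds it
by the $L^2$ norms of its propagators. The same inequality controls the insertions and
the higher cumulants. It also reduces the limiting covariance to a question about a
random ordering of the edges of a tree.
\end{abstract}

\noindent{\small\textit{Keywords.} Anderson model; critical SPDEs; BPHZ renormalisation;
spanning trees.}

\noindent{\small\textit{MSC classification.} Primary: 60H15, Secondary: 35R60, 81T18.}

\setcounter{tocdepth}{1}
\tableofcontents

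\section{Introduction and main results}

The subject of this note is the Green's function of the Anderson Hamiltonian, formally the
solution to
\begin{equation*}
 (1-\Delta)v=\lambda\,\xi\,v+\delta_y \qquad\text{on } \TT^4\;,
\end{equation*}
where $\xi$ is spatial white noise. In dimension four the noise scales like the Laplacian,
so the solution theories for subcritical singular SPDEs do not apply.

Gabriel and Rosati \cite{GR} found the joint limit of all the renormalised terms of the
expansion in $\lambda$, when the coupling is switched off logarithmically. Deng and Shen
\cite{DS} then showed, for mollified noise and small coupling, that the Green's function
itself has Gaussian fluctuations. They estimate the expansion up to a diverging order and
take the term-by-term limit from \cite{GR}. The proof in \cite{GR} is the only proof of
that limit known to us. It rests on sums over Hepp sectors, on safe and unsafe forests, and
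on a cancellation in a second order Taylor expansion. We give a proof that needs none of
these.

The setting is that of \cite{GR}. Let $G$ be the Green's function of $1-\Delta$ on $\TT^4$.
Fix a smooth, radial, compactly supported $\varrho\geq0$ of unit mass, and put
\begin{equation*}
 G_\ve=\ve^{-4}\varrho(\cdot/\ve)\star G\;,\qquad L=\log\tfrac1\ve\;,\qquad
 \lambda_\ve=\hat\lambda L^{-1/2}\;.
\end{equation*}
The $n$-th term of the expansion is
\begin{equation*}
 \mI_{n,\ve}(x,y)=\int_{(\TT^4)^n}G_\ve(x-z_1)\,\xi(z_1)\,G_\ve(z_1-z_2)\cdots
 \xi(z_n)\,G_\ve(z_n-y)\ud z\;.
\end{equation*}
Its BPHZ renormalisation $\mf R_\ve\mI_{n,\ve}$ is recalled in Section~\ref{sec:bphz}.
Let $\limI$ be the centred Gaussian field on $(\TT^4)^2$ with
\begin{equation*}
 \EE[\limI(x,y)\limI(x',y')]=\int_{\TT^4}G(x-z)G(y-z)G(x'-z)G(y'-z)\ud z\;,
\end{equation*}
and write $H^{-s}$ for the Sobolev space on $(\TT^4)^2$. The following two statements are
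Theorems~1.1 and~1.2 of \cite{GR}, with a slightly stronger topology.

\begin{theorem}\label{thm:main}
Let $c_{n,m}$ be the numbers defined in \eqref{e:cnm} and $\sigma_n=\sqrt{c_{n,n}}$. Then
$\sigma_n\in(0,\infty)$, and for every $\hat\lambda\in\RR$
\begin{equation*}
 \big(\lambda_\ve^{n-1}\,\mf R_\ve\mI_{n,\ve}\big)_{n\geq1}\longrightarrow
 \big(\sigma_n\hat\lambda^{n-1}\,\limI^{(n)}\big)_{n\geq1}\qquad\text{as }\ve\to0\;,
\end{equation*}
in law in $(H^{-s})^{\NN_*}$ for every $s>0$, and hence in
$\mathcal S'((\TT^4)^2)^{\NN_*}$. The fields $\limI^{(n)}$ are centred and jointly
Gaussian, with
\begin{equation*}
 \sigma_n\sigma_m\,\EE[\limI^{(n)}(\varphi)\,\limI^{(m)}(\psi)]
 =c_{n,m}\,\EE[\limI(\varphi)\,\limI(\psi)]\;.
\end{equation*}
In particular each $\limI^{(n)}$ has the law of $\limI$.
\end{theorem}

\begin{theorem}\label{thm:main2}
If $|\hat\lambda|<\sqrt2\pi$, then
$\mathcal U=\sum_{n\geq1}\sigma_n\hat\lambda^{n-1}\limI^{(n)}$ converges almost surely in
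$H^{-s}$ for every $s>0$, and
\begin{equation*}
 \mathcal U\overset{d}{=}\sigma_{\rm eff}(\hat\lambda)\,\limI\;,\qquad
 \sigma_{\rm eff}^2(\hat\lambda)=\frac{2\pi^2}{2\pi^2-\hat\lambda^2}\;.
\end{equation*}
\end{theorem}

The proof comes from one observation. A diagram has no subdiagram of negative degree
exactly when each set $S$ of its vertices spans at most $2|S|-2$ edges. This is also the
condition for a graph to be a union of two forests. Applying Cauchy--Schwarz to the two
forests shows that each edge costs at most $\|G_\ve\|_2\simeq L^{1/2}$, which is what the
weak coupling pays for. Three small variations do the rest.
\begin{itemize}
\item With six or more legs, one forest has room for another edge. This saves a factor
$L^{1/2}$, so the higher cumulants vanish.
\item With four legs, both forests are spanning trees. One of them defines a probability
measure, and the other a weight of second moment one, which is asymptotically an
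indicator function.
\item With two legs, there is one edge too many. Renormalisation supplies a factor
$|x|^2$, which cancels it.
\end{itemize}
The last point also shows that renormalised negative diagrams vanish for any number of
legs. In \cite{GR} this is proved for two and four legs and expected in general. As in
\cite{GR}, all statements are term by term, and we do not recover the estimates of
\cite{DS} at diverging order.

Several ingredients are borrowed. The formula for $c_{n,m}$ is due to \cite{GR}, and
Section~\ref{sec:count} is their counting argument in a different notation. The description
of divergences as fully paired intervals is found in \cite{GR,DS}, and absorbing them into
propagators is Dyson's skeleton expansion \cite{Dy}. The forest decomposition is a case of
a theorem of Nash-Williams \cite{NW}, and we include a proof by the standard vertex
splitting induction. Partitions of $\Phi^4$ graphs into spanning trees are studied in
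\cite{PY}. H\"older inequalities indexed by graphs are an established way to bound
cumulants \cite{ALS,Ga}. Ordering edges by length goes back to Hepp \cite{He}, and the
uniform distribution of logarithmic scales is familiar from \cite{CSZ}. Our contribution is
the way these are combined in Sections~\ref{sec:sparse}, \ref{sec:exact}
and~\ref{sec:neg}. No result of the cited papers is assumed.

\subsection*{Outline of the paper}
Section~\ref{sec:diagrams} sets up the diagrams and simplifies the forest formula.
Section~\ref{sec:proof} deduces both theorems from four propositions, which are proved in
Sections~\ref{sec:sparse} to~\ref{sec:neg}. The appendix contains elementary facts about
$G_\ve$.

\subsection*{Notation}
We identify $\TT^4=(\RR/2\pi\ZZ)^4$ with $[-\pi,\pi]^4$, and $|x|$ is the distance to the
origin. We set $\NN_*=\{1,2,\dots\}$, $\hat f(p)=\int f(x)e^{-ip\cdot x}\ud x$ and
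$\jp p=(1+|p|^2)^{1/2}$. For an edge $e$ from $a$ to $b$ we write $x_e=x_b-x_a$.
Throughout, $\ve\leq e^{-2}$. Constants in $\lesssim$ may depend on $\varrho$, on $s$ and on
the diagram, but not on $\ve$ or on test functions.

\section{Diagrams and their renormalisation}\label{sec:diagrams}

\subsection{Diagrams and their valuation}

We record a pairing of the noises in $\mI_{n_1,\ve}\cdots\mI_{n_k,\ve}$ by giving the same
letter to paired positions.

\begin{definition}
A \emph{diagram} $\Gamma$ is a list of $k\geq1$ non-empty words in which each letter occurs
exactly twice in total, up to renaming the letters. Its vertex set $V$ is the set of
letters. Any two consecutive positions in a word give an edge between their letters, and $E$
is the set of these $2|V|-k$ edges. Each of the two ends of a word carries a \emph{leg}.
\end{definition}

For example, $(ab,ab)$ consists of two vertices joined by two edges, with four legs. If the
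words have lengths $n_1,\dots,n_k$, then $|E|=\sum_i(n_i-1)$. Let $a_1,\dots,a_{2k}$ be the
vertices that carry the legs. The value of $\Gamma$ on a smooth function $\varphi$ on
$(\TT^4)^{2k}$ is
\begin{equation}\label{e:val}
 \Pi_\ve\Gamma(\varphi)=\int_{(\TT^4)^V}\Psi_\ve(x)\prod_{e\in E}G_\ve(x_e)\ud x\;,
 \qquad \Psi_\ve(x)=(G_\ve^{\otimes2k}\star\varphi)(x_{a_1},\dots,x_{a_{2k}})\;.
\end{equation}
We will also place other kernels on the edges and legs. If the $i$-th leg carries a kernel
$K_i$ with $|\hat K_i(p)|\leq A_i\jp p^{-2}$, then Fourier inversion bounds the
corresponding function $\Psi$ by
\begin{equation}\label{e:legs}
 \|\Psi\|_\infty\leq\|\varphi\|_*\prod_{i=1}^{2k}A_i\;,\qquad
 \|\varphi\|_*:=\sum_{p\in(\ZZ^4)^{2k}}|\hat\varphi(p)|\prod_{i=1}^{2k}\jp{p_i}^{-2}\;.
\end{equation}
For $K_i=G_\ve$ we may take $A_i=1$.

The positions of a non-empty set $S$ of letters form a number $\runs(S)\geq1$ of maximal
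intervals in the words. The set $E(S)$ of edges with both ends in $S$ satisfies
\begin{equation}\label{e:runs}
 |E(S)|=2|S|-\runs(S)\;.
\end{equation}
A non-empty interval of positions in a word is \emph{closed} if it contains both
occurrences of each of its letters. Closed intervals correspond to the sets with
$\runs(S)=1$. Call a finite multigraph \emph{sparse} if $|E(S)|\leq2|S|-2$ for every
non-empty set $S$ of vertices. By \eqref{e:runs}, a diagram is sparse if and only if it has
no closed interval.

\subsection{BPHZ renormalisation}\label{sec:bphz}

The renormalisation in \cite[Section~2.2]{GR} acts on the connected subdiagrams
$(S,\bar E)$ whose degree $4(|S|-1)-2|\bar E|$ is strictly negative. By \eqref{e:runs} this
happens exactly when $\runs(S)=1$ and $\bar E=E(S)$. So these subdiagrams are the closed
intervals.

Let $I$ be a closed interval with set of letters $S$, first letter $a$ and last letter $b$.
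The \emph{measure of $I$} is the finite measure $\Sigma$ on $\TT^4$ obtained as the image of
\begin{equation}\label{e:measure}
 (2\pi)^{-4}\prod_{e\in E(S)}G_\ve(x_e)\ud x_S\qquad\text{under}\qquad x\mapsto x_b-x_a\;.
\end{equation}
Integrating out $x_S$ turns $I$ and its two neighbouring edges or legs into the kernel
$G_\ve\star\Sigma\star G_\ve$. The operation $t_I$ of extracting and contracting $I$ replaces
$\Sigma$ by $\Sigma(\TT^4)\,\delta$.

A \emph{Zimmermann forest} is a family $\mf F$ of closed intervals, any two of which are
nested or disjoint. The renormalised value of $\Gamma$ is
\begin{equation}\label{e:forest}
 \hp\Gamma=\sum_{\mf F}(-1)^{|\mf F|}\Big(\prod_{I\in\mf F}t_I\Big)\Pi_\ve\Gamma\;.
\end{equation}
Here smaller intervals are treated first, and each $t_I$ acts on the measure that results
from the operations inside $I$.

Wick's theorem writes $\mI_{n,\ve}$ as a sum of multiple Wiener integrals, indexed by the
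partial pairings of its $n$ positions. The field $\mf R_\ve\mI_{n,\ve}$ is defined by
applying \eqref{e:forest} to the kernel of each integral, with the convention that closed
intervals contain no unpaired position.

In the expectation of a product of such integrals, the remaining positions are paired
across different words. This creates no new closed interval, so a Zimmermann forest of the
resulting diagram is a choice of one for each word. Moments are therefore sums of
$\hp\Gamma$ over all diagrams. Since $\hp$ factorises over connected components, the joint
cumulants are
\begin{equation}\label{e:cum}
 \operatorname{Cum}\big(\mf R_\ve\mI_{n_1,\ve}(\varphi_1),\dots,
 \mf R_\ve\mI_{n_k,\ve}(\varphi_k)\big)
 =\sum_{\Gamma}\hp\Gamma(\varphi_1\otimes\dots\otimes\varphi_k)\;,
\end{equation}
where $\Gamma$ runs over the connected diagrams with words of lengths $n_1,\dots,n_k$.

\subsection{Dressed propagators and skeletons}\label{sec:skeleton}

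A closed interval is \emph{irreducible} if no proper initial segment of it is closed, or
equivalently no proper final segment. Every closed interval is in a unique way a
concatenation of irreducible ones, its \emph{factors}.

\begin{lemma}\label{lem:irr}
We have $\hp\Gamma=\prod_I(1-t_I)\,\Pi_\ve\Gamma$, where $I$ runs over the irreducible
closed intervals, smaller ones first.
\end{lemma}

\begin{proof}
If two closed intervals overlap without being nested, their intersection is a closed proper
initial or final segment of each, so both are reducible. Hence an irreducible interval can
be added to any Zimmermann forest. It remains to show that the terms of \eqref{e:forest}
which contain a reducible interval cancel.

In such an $\mf F$, let $J$ be the leftmost of the minimal reducible members, and let
$I_1,\dots,I_h$ be its factors. A member of $\mf F$ strictly inside $J$ is irreducible, so
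it lies in one factor. Thus $t_J$ acts on a measure
$\Sigma_1\star G_\ve\star\dots\star G_\ve\star\Sigma_h$, and only retains its mass
$\prod_i\Sigma_i(\TT^4)$. This mass is the same whether or not $t_{I_1}$ has been applied.
Adding or removing $I_1$ does not change $J$, so it is an involution which preserves the
value of the term and reverses its sign.
\end{proof}

A diagram with a single word $w$ will be called a \emph{closed word}, and $\nu(w)$ denotes
its number of distinct letters. Its renormalised value is a translation invariant kernel,
the \emph{dressed propagator} $G_w$. We also allow the empty word, with $G_\emptyset=G_\ve$
and $\nu(\emptyset)=0$. For an irreducible closed word $u$, let $\Sigma_u$ be its measure
after $1-t_I$ has been applied to all irreducible $I\subsetneq u$. If $w$ has factors
$u_1,\dots,u_h$, then Lemma~\ref{lem:irr} gives
\begin{equation}\label{e:dressed}
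 \hat G_w(p)=\hat G_\ve(p)\prod_{i=1}^h\big(\hat\Sigma_{u_i}(p)-\hat\Sigma_{u_i}(0)\big)
 \hat G_\ve(p)\;.
\end{equation}

Now let $\Gamma$ be connected with $k\geq2$ words, so that none of its words is closed. Two
closed intervals that overlap or are adjacent have a closed union. The maximal closed
intervals are therefore disjoint and not adjacent. Deleting them leaves a connected diagram
$\Gamma^\circ$ with $k$ words, the \emph{skeleton} of $\Gamma$. Each edge or leg $e$ of
$\Gamma^\circ$ records the closed word $w_e$, possibly empty, that was deleted there.

The skeleton has no closed interval, since restoring the deleted words would turn it into a
closed interval of $\Gamma$ with undeleted letters. Together with Lemma~\ref{lem:irr}, this
shows:
\begin{itemize}
\item[(S1)] $\Gamma^\circ$ is sparse, and $\hp\Gamma$ is the value \eqref{e:val} of
$\Gamma^\circ$ with the kernel $G_{w_e}$ on each edge or leg $e$.
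\end{itemize}
In an irreducible closed word $u$, proper closed intervals avoid both ends. Deleting the
maximal proper ones gives in the same way a closed word $u^\circ$, with words $w_e$ on its
edges and with no proper closed interval. If $u^\circ$ has $N$ letters, it has $2N-1$ edges,
while every proper non-empty set $S$ of letters spans at most $2|S|-2$. Hence:
\begin{itemize}
\item[(S2)] $u^\circ$ becomes sparse when any one edge is removed, and $\Sigma_u$ is the
measure \eqref{e:measure} of $u^\circ$ with the kernel $G_{w_e}$ on each edge $e$.
\end{itemize}

\section{Proof of the main results}\label{sec:proof}

By \eqref{e:cum}, we need the limit of $L^{-|E|/2}\,\hp\Gamma(\varphi)$ for every connected
diagram. We start with sparse diagrams, for which $\hp\Gamma=\Pi_\ve\Gamma$ and $k\geq2$.

\begin{proposition}\label{prop:sparse}
Let $\Gamma$ be a connected sparse diagram with $k$ words. Then
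\begin{equation*}
 L^{-|E|/2}\,|\Pi_\ve\Gamma(\varphi)|\lesssim
 \begin{cases}\|\varphi\|_* &\text{if }k=2\;,\\ L^{-1/2}\|\varphi\|_* &\text{if }k\geq3\;.
 \end{cases}
\end{equation*}
\end{proposition}

For $k=2$ the limit is expressed through the following notion from \cite{GR}.

\begin{definition}
A \emph{bubble} is a pair of distinct vertices joined by exactly two edges. To
\emph{contract} it is to delete these edges and identify the two vertices. For a diagram
$\Gamma$ with two words and $N$ vertices, $\bS(\Gamma)$ is the set of sequences of $N-1$
successive bubble contractions, called \emph{extraction sequences}. If $N=1$, it consists of
the empty sequence.
\end{definition}

An extraction sequence uses up all $2N-2$ edges. One edge from each bubble gives a spanning
tree of $\Gamma$, and the remaining edges give another. Therefore
\begin{equation}\label{e:Ssparse}
 \bS(\Gamma)\neq\emptyset\quad\Longrightarrow\quad\Gamma\text{ is connected and sparse.}
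\end{equation}

\begin{proposition}\label{prop:limit}
Let $\Gamma$ be a connected sparse diagram with two words and $N$ vertices. Then
\begin{equation*}
 \lim_{\ve\to0}L^{-|E|/2}\,\Pi_\ve\Gamma(\varphi)
 =\frac{|\bS(\Gamma)|}{(8\pi^2)^{N-1}(N-1)!}\int_{\TT^4}\Phi(z)\ud z\;,
\end{equation*}
where $\Phi(z)=(G^{\otimes4}\star\varphi)(z,z,z,z)$.
\end{proposition}

Accordingly, for $n,m\geq1$ we set $c_{n,m}=0$ if $n+m$ is odd, and
\begin{equation}\label{e:cnm}
 c_{n,m}=\sum_\Gamma\frac{|\bS(\Gamma)|}{(8\pi^2)^{N-1}(N-1)!}\qquad\text{if }n+m=2N\;.
\end{equation}
The sum runs over all diagrams with two words of lengths $n$ and $m$. Diagrams with
$\bS(\Gamma)\neq\emptyset$ are the nested bubble diagrams of \cite{GR}, so these are the
coefficients of that paper.

\begin{proposition}\label{prop:count}
For every $N\geq1$ we have $\sum_{n+m=2N}c_{n,m}=(2\pi^2)^{-(N-1)}$.
\end{proposition}

All the other diagrams are negligible after renormalisation.

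\begin{proposition}\label{prop:neg}
Every non-empty closed word $w$ satisfies $|\hat G_w(p)|\lesssim L^{\nu(w)-1}\jp p^{-2}$.
Every connected diagram $\Gamma$ with $k\geq2$ words that is not sparse satisfies
\begin{equation*}
 L^{-|E|/2}\,|\hp\Gamma(\varphi)|\lesssim L^{-1}\|\varphi\|_*\;.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The diagram $(a_1\cdots a_n,\,a_1\cdots a_n)$ has an extraction sequence, so $\sigma_n>0$.
It suffices to treat $\hat\lambda=1$. Put $Y_n=L^{-(n-1)/2}\,\mf R_\ve\mI_{n,\ve}$.

The mean of $Y_n$ vanishes for odd $n$. For $n=2\nu$ it is $L^{-\nu+1/2}\sum_wG_w(x-y)$,
summed over the closed words of length $n$. By Proposition~\ref{prop:neg},
\begin{equation*}
 \|\EE Y_n\|_{H^{-s}}^2\lesssim L^{-1}\sum_{p\in\ZZ^4}\jp p^{-4-2s}\longrightarrow0\;.
\end{equation*}
Apply \eqref{e:cum} with $k=2$ to a Fourier mode and its conjugate.
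Propositions~\ref{prop:sparse} and~\ref{prop:neg} give
$\operatorname{Var}\hat Y_n(p,q)\lesssim\jp p^{-4}\jp q^{-4}$. Hence
$\sup_\ve\EE\|Y_n\|^2_{H^{-s}}<\infty$ for every $s>0$. As $H^{-s/2}$ embeds compactly in
$H^{-s}$, the sequence $(Y_n)_{n\geq1}$ is tight in $(H^{-s})^{\NN_*}$ as $\ve\to0$.

By the same two propositions, all joint cumulants of order $k\geq3$ of the variables
$Y_n(\varphi)$ tend to zero. Propositions~\ref{prop:limit} and~\ref{prop:neg}, together with
\eqref{e:Ssparse}, give
\begin{equation*}
 \operatorname{Cov}\big(Y_n(\varphi),Y_m(\psi)\big)\longrightarrow
 c_{n,m}\,\EE[\limI(\varphi)\limI(\psi)]\;.
\end{equation*}
By the method of moments, every limit point is the centred Gaussian family with this
covariance. We denote it by $(\sigma_n\limI^{(n)})_{n\geq1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The $c_{n,m}$ are non-negative, so Proposition~\ref{prop:count} gives
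$\sigma_n\leq(\sqrt2\pi)^{-(n-1)}$. Each $\limI^{(n)}$ has the law of $\limI$, and
$\EE\|\limI\|^2_{H^{-s}}<\infty$ by the previous proof. For $|\hat\lambda|<\sqrt2\pi$ the
series therefore converges absolutely in $H^{-s}$, almost surely and in mean square. Its sum
is centred Gaussian, and its covariance is that of $\limI$ multiplied by
\begin{equation*}
 \sum_{n,m\geq1}c_{n,m}\hat\lambda^{n+m-2}
 =\sum_{N\geq1}\Big(\frac{\hat\lambda^2}{2\pi^2}\Big)^{N-1}
 =\frac{2\pi^2}{2\pi^2-\hat\lambda^2}\;.\qedhere
\end{equation*}
\end{proof}

\section{Sparse diagrams}\label{sec:sparse}

In this section and the following ones, a forest is a set of edges without cycles. Note that
a sparse multigraph has no loops and no triple edges.

\begin{lemma}[Nash-Williams]\label{lem:nw}
The edges of a sparse multigraph $H$ can be partitioned into two forests.
\end{lemma}

\begin{proof}
We use induction on the number of vertices $|V|$. If $|V|=1$ there are no edges.

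Suppose that some $S$ with $1<|S|<|V|$ spans exactly $2|S|-2$ edges. Let $H/S$ be obtained by
deleting $E(S)$ and collapsing $S$ to a point. It is sparse: for $U\subseteq V\setminus S$,
the set $U$ and the new point together span $|E(U\cup S)|-|E(S)|\leq2|U|$ edges. Split both
$(S,E(S))$ and $H/S$ into two forests. The union of a forest of the former and a forest of
the latter is a forest of $H$, so we are done.

Otherwise every such $S$ spans at most $2|S|-3$ edges. As $|E|<2|V|$, some vertex $z$ has
degree at most three. If its degree is at most two, split $H-z$ and add at most one edge at
$z$ to each forest. If its degree is three, its edges lead to vertices $a,b,c$, and we may
assume $a\neq b$. Then $H-z$ with an additional edge $ab$ is still sparse. Split it, replace
the new edge $ab$ by $az$ and $zb$ in its forest, and add $zc$ to the other forest.
\end{proof}

\begin{lemma}\label{lem:cs}
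If $H=(V,E)$ is sparse and $K_e\in L^2(\TT^4)$ for $e\in E$, then
\begin{equation*}
 \int_{(\TT^4)^V}\prod_{e\in E}|K_e(x_e)|\ud x\leq(2\pi)^{4|V|}\prod_{e\in E}\|K_e\|_2\;.
\end{equation*}
\end{lemma}

\begin{proof}
Write $E=F\sqcup F'$ with two forests, and apply Cauchy--Schwarz to the products over $F$
and over $F'$. Integrating out one leaf at a time gives
\begin{equation*}
 \int_{(\TT^4)^V}\prod_{e\in F}|K_e(x_e)|^2\ud x
 =(2\pi)^{4(|V|-|F|)}\prod_{e\in F}\|K_e\|_2^2\;,
\end{equation*}
and the same holds for $F'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
By Lemma~\ref{lem:G} we have $\|G_\ve\|_2\lesssim L^{1/2}$. So \eqref{e:legs} and
Lemma~\ref{lem:cs} give $|\Pi_\ve\Gamma(\varphi)|\lesssim L^{|E|/2}\|\varphi\|_*$.

If $k\geq3$, then $|E|<2(|V|-1)$, so one of the two forests, say $F$, is not a spanning
tree. Since $\Gamma$ is connected, some edge $e\in F'$ joins two components of $F$. Add a
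second copy of $e$ to $F$. The new graph is again a union of two forests, hence sparse. Apply
Lemma~\ref{lem:cs} to it, with the kernel $G_\ve^{1/2}$ on both copies of $e$. The integral
is unchanged, and the factor $\|G_\ve\|_2$ for $e$ is replaced by
$\|G_\ve^{1/2}\|_2^2=\int G_\ve=1$. This saves $L^{1/2}$.
\end{proof}

\section{The limit of a four-legged diagram}\label{sec:exact}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Since $|E|=2(N-1)$, Lemma~\ref{lem:nw} splits $E$ into two spanning trees $T$ and $T'$.

\smallskip
\emph{Step 1. The integral as an expectation.}
Let $Z=\|G_\ve\|_2^2$ and fix a vertex $o$. Define random points $(X_a)_{a\in V}$ by taking
$X_o$ uniform on $\TT^4$ and, independently, the increments $(X_e)_{e\in T}$ i.i.d.\ with
density $G_\ve^2/Z$. Then
\begin{equation}\label{e:expectation}
 \Pi_\ve\Gamma(\varphi)=(2\pi)^4Z^{N-1}\,\EE[\Psi_\ve(X)\,R]\;,\qquad
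 R=\frac{\prod_{f\in T'}G_\ve(X_f)}{\prod_{e\in T}G_\ve(X_e)}\;.
\end{equation}
Because $T'$ is a spanning tree too,
\begin{equation}\label{e:R2}
 \EE R^2=(2\pi)^{-4}Z^{-(N-1)}\int_{(\TT^4)^V}\prod_{f\in T'}G_\ve(x_f)^2\ud x=1\;.
\end{equation}

\emph{Step 2. The weight $R$ is asymptotically an indicator.}
List the edges of $T$ as $e_1,\dots,e_{N-1}$, in increasing order of the lengths
$r_j=|X_{e_j}|$. This ordering is uniformly distributed and independent of $X_o$. By
Lemma~\ref{lem:G}, the variables $\log|X_e|/\log\ve$, $e\in T$, converge in law to
independent uniform variables on $[0,1]$. Since $(\log L)/L\to0$, with probability tending
to one we have
\begin{equation}\label{e:separated}
 r_{j-1}\leq r_j/L\quad\text{for }1\leq j\leq N\;,\qquad\text{where }r_0=\ve\;,\ r_N=1\;.
\end{equation}

For $f\in T'$, let $j(f)$ be the largest index of an edge on the path in $T$ between the ends
of $f$. Let $d_j$ be the number of $f\in T'$ with $j(f)=j$. Call the ordering \emph{good} if
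$d_j=1$ for all $j$.

An edge $f$ with $j(f)\leq j$ has both ends in one component of $(V,\{e_1,\dots,e_j\})$. A
component $S$ contains $|S|-1$ of the edges $e_1,\dots,e_j$ and at most $|S|-1$ edges of
$T'$. Therefore
\begin{equation*}
 \theta_j:=j-(d_1+\dots+d_j)\geq0\;,\qquad\theta_{N-1}=0\;.
\end{equation*}
On the event \eqref{e:separated}, the triangle inequality gives
$|X_f|=(1+O(1/L))\,r_{j(f)}$. By Lemma~\ref{lem:G}, uniformly on this event,
\begin{equation*}
 R=(1+o(1))\prod_{j=1}^{N-1}r_j^{2(1-d_j)}
 =(1+o(1))\prod_{j=1}^{N-2}\Big(\frac{r_j}{r_{j+1}}\Big)^{2\theta_j}\;.
\end{equation*}
The last product equals $1$ if the ordering is good, and is at most $L^{-2}$ otherwise. Thus
$R-\mathbf 1_{\rm good}\to0$ in probability, and by \eqref{e:R2} also in $L^1$.

All the increments $X_e$ tend to zero in probability, and $G_\ve^{\otimes4}\star\varphi$
converges uniformly to the continuous function $G^{\otimes4}\star\varphi$. So
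$\Psi_\ve(X)-\Phi(X_o)$ is bounded and tends to zero in probability. Since
$Z/L\to(8\pi^2)^{-1}$, formula \eqref{e:expectation} yields
\begin{equation*}
 \lim_{\ve\to0}L^{-(N-1)}\,\Pi_\ve\Gamma(\varphi)
 =\frac{\#\{\text{good orderings of }T\}}{(8\pi^2)^{N-1}(N-1)!}\int_{\TT^4}\Phi(z)\ud z\;.
\end{equation*}

\emph{Step 3. Good orderings are extraction sequences.}
Contract $e_1,e_2,\dots$ in turn, and call a set of identified vertices a cluster. The two
clusters merged at step $j$ are joined by one edge of $T$ and by $d_j$ edges of $T'$. So a
good ordering defines an extraction sequence.

Conversely, every cluster $S$ formed by an extraction sequence spans $2(|S|-1)$ edges, and
hence exactly $|S|-1$ edges of each tree. Each of its bubbles therefore consists of one edge
of $T$ and one of $T'$, and listing the former gives a good ordering. The two maps are
inverse to each other, so there are $|\bS(\Gamma)|$ good orderings.
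\end{proof}

\section{The effective variance}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $P_N$ be the number of pairs formed by a diagram with two words and $N$ vertices and one
of its extraction sequences. By \eqref{e:cnm}, we must show that $P_N=4^{N-1}(N-1)!$. The
only diagram with $N=1$ is $(a,a)$, so $P_1=1$.

Take such a pair with $N+1$ vertices, and let $\{a,b\}$ be its first bubble. There are no
loops by \eqref{e:Ssparse}, so $\runs(\{a,b\})=2$ by \eqref{e:runs}, and the letters
alternate within each run. Read the first word and then the second. Up to exchanging $a$ and
$b$, the two runs are exactly one of
\begin{equation}\label{e:patterns}
 (ab,\,ab)\;,\qquad(ab,\,ba)\;,\qquad(aba,\,b)\;,\qquad(b,\,aba)\;.
\end{equation}
Contracting the bubble replaces each run by the same new letter $c$. We obtain a pair with
$N$ vertices, a marked letter $c$, and one of four patterns.

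Conversely, take a pair with $N$ vertices and any letter $c$. Its two occurrences are not
adjacent, again by \eqref{e:Ssparse}. Substituting any pattern from \eqref{e:patterns} for
them creates a bubble whose contraction restores the diagram. We place this contraction at
the start of the extraction sequence. This inverts the previous map, so $P_{N+1}=4NP_N$.
\end{proof}

\section{Diagrams with closed intervals}\label{sec:neg}

By (S1) and Lemma~\ref{lem:cs}, it is enough to control dressed propagators in $L^2$. To
close the induction we also carry a pointwise bound.

\begin{lemma}\label{lem:dressed}
For every non-empty closed word $w$, with $\nu=\nu(w)$, the kernel $G_w$ is even and
\begin{equation*}
 |\hat G_w(p)|\lesssim L^{\nu-1}\jp p^{-2}\;,\qquad
 \|G_w\|_2\lesssim L^{\nu-1/2}\;,\qquad
 \big\||x|^2G_w\big\|_\infty\lesssim L^{\nu}\;.
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $\nu$. Every closed word $w'$ with $\nu(w')<\nu$ has an even kernel with
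\begin{equation}\label{e:IH}
 \|G_{w'}\|_2\lesssim L^{\nu(w')+1/2}\;,\qquad
 \big\||x|^2G_{w'}\big\|_\infty\lesssim L^{\nu(w')}\;.
\end{equation}
This is the induction hypothesis if $w'$ is non-empty, and Lemma~\ref{lem:G} if it is empty.

\smallskip
\emph{Step 1. The second moment of $\Sigma_u$.}
Let $u$ be a factor of $w$. Suppose that $u^\circ$ has $N$ letters, so that it has $2N-1$
edges and $\nu(u)=N+\sum_e\nu(w_e)$. Then \eqref{e:IH} applies to all the $w_e$. By (S2) and
the change of variables $x\mapsto-x$, the measure $\Sigma_u$ is even.

The first letter $a$ and the last letter $b$ of $u^\circ$ are joined by the walk along all
its edges, so $|x_b-x_a|^2\lesssim\sum_e|x_e|^2$. In the term for $e$, bound
$|x_e|^2|G_{w_e}(x_e)|$ by its supremum. The other $2N-2$ edges form a sparse graph by (S2).
Lemma~\ref{lem:cs} and \eqref{e:IH} give
\begin{equation}\label{e:moment}
 \int|x|^2\,|\Sigma_u|(\mathrm dx)\lesssim
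 \sum_e\big\||x|^2G_{w_e}\big\|_\infty\prod_{f\neq e}\|G_{w_f}\|_2
 \lesssim L^{\sum_f\nu(w_f)+N-1}=L^{\nu(u)-1}\;.
\end{equation}

\emph{Step 2. Back to the propagator.}
Since $\Sigma_u$ is even, for $p\in\ZZ^4$ we have
\begin{equation*}
 \hat\Sigma_u(p)-\hat\Sigma_u(0)=D_u(p):=\int_{[-\pi,\pi]^4}\big(\cos(p\cdot x)-1\big)\,
 \Sigma_u(\mathrm dx)\;.
\end{equation*}
The right side defines an even, smooth function of $p\in\RR^4$. For $|\alpha|\leq2$ we have
$|\partial_p^\alpha(\cos(p\cdot x)-1)|\leq|x|^2|p|^{2-|\alpha|}$, so \eqref{e:moment} implies
$|\partial^\alpha D_u(p)|\lesssim L^{\nu(u)-1}\jp p^{2-|\alpha|}$.

Now \eqref{e:dressed} extends $\hat G_w$ to an even function on $\RR^4$. As $w$ has at least
one factor, the Leibniz rule and \eqref{e:symbol} give
\begin{equation}\label{e:symbolw}
 |\partial^\alpha\hat G_w(p)|\lesssim L^{\nu-1}\jp p^{-2-|\alpha|}\jp{\ve p}^{-1}\;,
 \qquad|\alpha|\leq2\;.
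\end{equation}
This contains the first bound of the lemma. The second follows from Plancherel's identity
and
\begin{equation}\label{e:logsum}
 \sum_{p\in\ZZ^4}\jp p^{-4}\jp{\ve p}^{-1}\lesssim L\;.
\end{equation}
For the third, note that $|x|^2\lesssim\sum_{i=1}^4(2-2\cos x_i)$ on $\TT^4$. The Fourier
coefficients of $(2-2\cos x_i)G_w$ are, up to sign, second differences of $\hat G_w$. By
\eqref{e:symbolw} they are $O(L^{\nu-1}\jp p^{-4}\jp{\ve p}^{-1})$, and by \eqref{e:logsum}
their absolute values sum to $O(L^\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
The first claim is part of Lemma~\ref{lem:dressed}. For the second, use (S1) and bound the
skeleton by \eqref{e:legs} and Lemma~\ref{lem:cs}. An edge $e$ of $\Gamma^\circ$ costs
$L^{\nu(w_e)+1/2}$, and a leg costs $L^{\nu(w_e)}$. The product of these costs is
$L^{|E|/2}$, because deleting $w_e$ removed $2\nu(w_e)$ edges from $\Gamma$. By
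Lemma~\ref{lem:dressed}, each cost improves by $L^{-1}$ when $w_e$ is non-empty. This happens
at least once, since $\Gamma$ is not sparse.
\end{proof}

\appendix
\section{The mollified Green's function}

\begin{lemma}\label{lem:G}
The kernel $G_\ve$ is smooth, even and positive, with $\int G_\ve=1$. Moreover:
\begin{enumerate}
\item We have $G_\ve(x)\lesssim(|x|+\ve)^{-2}$. As $\ve\to0$, we have
$4\pi^2|x|^2G_\ve(x)\to1$ uniformly over $L\ve/2\leq|x|\leq2/L$.
\item We have $\|G_\ve\|_2^2/L\to(8\pi^2)^{-1}$. If $X$ has density $G_\ve^2/\|G_\ve\|_2^2$,
then $\log|X|/\log\ve$ converges in law to the uniform distribution on $[0,1]$.
\item The function $\hat G_\ve(p)=\hat\varrho(\ve p)\jp p^{-2}$ on $\RR^4$ satisfies
$|\hat G_\ve(p)|\leq\jp p^{-2}$ and
\begin{equation}\label{e:symbol}
 |\partial^\alpha\hat G_\ve(p)|\lesssim\jp p^{-2-|\alpha|}\jp{\ve p}^{-1}\;,\qquad
 |\alpha|\leq2\;.
\end{equation}
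\end{enumerate}
\end{lemma}

\begin{proof}
The function $G$ is the periodisation of the positive, exponentially decaying function
\begin{equation*}
 \int_0^\infty(4\pi t)^{-2}e^{-t-|x|^2/4t}\ud t
 =\frac1{4\pi^2|x|^2}\int_0^\infty e^{-\tau-|x|^2/4\tau}\ud\tau\;.
\end{equation*}
Hence $0<G(x)\lesssim|x|^{-2}$, and $4\pi^2|x|^2G(x)\to1$ as $x\to0$. The mollifier has unit
mass, height $O(\ve^{-4})$ and support of radius $O(\ve)$, which gives the first point.

By the first point, the integral of $G_\ve^2$ outside $\{L\ve\leq|x|\leq1/L\}$ is
$O(\log L)$. On this annulus, the image of $G_\ve^2\ud x$ under $r=|x|$ is
\begin{equation*}
 (1+o(1))\,\frac{2\pi^2r^3\ud r}{(4\pi^2r^2)^2}=(1+o(1))\,\frac{\mathrm dr}{8\pi^2r}\;.
\end{equation*}
This proves the second point. The third follows from the Leibniz rule, because $\hat\varrho$
is a Schwartz function with $|\hat\varrho|\leq1$, and $\ve\jp p\leq\jp{\ve p}$.
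\end{proof}

\end{document}
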